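# Cut Sparsifiers for Arbitrary Motif Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motif cut sparsifiers, introduced by Kapralov, Makarov, Silwal, Sohler and Tardos, preserve the weighted number of copies of a small subgraph across every cut. These counts are polynomials in the edge weights, and their construction relies on low degree and nonnegative coefficients.

We show that neither property is needed. Let each edge $e$ of an $n$-vertex graph be present independently with probability $p_e$. Let $\Phi$ be *any* rule that turns the resulting subgraph into a hypergraph of bounded rank. We find new probabilities on $\widetilde O((n+\sum_e p_e)/\epsilon^2)$ edges that preserve the expected size of every cut of this hypergraph within $1\pm\epsilon$, up to an inverse-polynomial additive error. For connectivity in undirected graphs, both $\sum_e p_e$ and the additive error can be removed: $O(n\log^3 n/\epsilon^2)$ edges preserve the Laplacian of the pairwise connection probabilities spectrally, for every $p$.

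We also prove that the restriction on rank is necessary. Approximating the influence of all seed sets in an undirected independent cascade requires $n^{1+1/40}$ edges, or bits, even when an error factor of $n^{1/1000}$ is allowed.

## 1 Introduction

A cut sparsifier is a sparse reweighted subgraph with nearly the same cuts as the input graph [BK15]. Much of network analysis, however, measures a cut by the larger structures that cross it. Motif clustering counts crossing triangles or other small subgraphs [BGL16]. Clustering of uncertain graphs uses the probability that two vertices are joined by a path [CFPPV17]. Models of contagion ask how many vertices a cascade from one side will reach [KKT03]. All of these quantities are nonlinear in the edge weights.

Kapralov, Makarov, Silwal, Sohler and Tardos [KMSST22] showed that this nonlinearity can be overcome for non-induced motifs of constant size, using $O(n\log^3 n/\epsilon^2)$ edges. Their bound grows polynomially with the number of edges of the motif. They also showed that induced motifs can require $\Omega(n^2)$ edges. This leaves a general question:

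> Which nonlinear statistics of a graph can be preserved, across all cuts, by a sparse reweighted subgraph?

To pose it for statistics other than subgraph counts, we read weights as probabilities. A *probabilistic graph* $G=(V,E,p)$ defines a random subgraph $\omega$ that contains each edge $e$ independently with probability $p_e$. We write $\mu=\sum_e p_e$ for its expected number of edges. Weighted motif counts are a special case. After scaling the weights so that $\mu=1$, the product weight of a motif instance is the probability that it appears in $\omega$.

**Definition 1.1** (Motif statistic; informal). A *motif statistic of rank $r$* is any rule $\Phi$ that assigns to each subgraph $\omega$ a hypergraph on $V$, with hyperedges of size at most $r$ and weights in $[0,1]$. The value of a cut is its expected size in $\Phi(\omega)$.

The rule may inspect all of $\omega$, and it need not be monotone. For example, it may join the vertices of every induced copy of a motif. It may join two vertices if they lie on a common cycle, or if a given clustering algorithm run on $\omega$ groups them together. Our main result covers all such rules.

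**Theorem 1.2** (follows from Theorem 4.1). *For every probabilistic graph, directed or not, and every motif statistic of constant rank, there are new probabilities on $O((\mu+n\log n)\log^2 n/\epsilon^2)$ edges that preserve the value of every cut up to a factor $1\pm\epsilon$ and an additive error $1/\mathrm{poly}(n)$. They can be found in randomized polynomial time, given an oracle for the statistic.*

The degree of the statistic, which can be as large as $|E|$, does not enter the bound. For constant $\epsilon$ the bound is optimal up to logarithmic factors, and the additive error cannot be removed in general (Section 8.3).

The same proof recovers the $O(n\log^3 n/\epsilon^2)$ bound of [KMSST22], with no additive error. It also gives near-linear sparsifiers for induced motifs whenever $\mu=\widetilde O(n)$. This is consistent with the lower bound of [KMSST22], whose hard instance has $\mu=\Theta(n^2)$.

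**Percolation.** The most basic motif of unbounded size is a path of arbitrary length. Let $c_p(u,v)$ be the probability that $u$ and $v$ are connected in $\omega$. For this statistic we need no assumption on $p$.

**Theorem 1.3** (follows from Theorem 4.2). *Every undirected probabilistic graph has new probabilities on $O(n\log^3 n/\epsilon^2)$ edges that preserve $\sum_{u\in S,\,v\notin S}c_p(u,v)$ within $1\pm\epsilon$ for every $S\subseteq V$. The approximation is also spectral.*

The theorem applies at a percolation threshold, where connection probabilities are extremely sensitive to $p$. It needs no slack in the transmission probabilities. Taking $S=\{u\}$ shows that the expected size of the cascade from every single seed is preserved.

**Unbounded rank.** Hypergraph cut sparsifiers have near-linear size regardless of rank [CKN20]. One might therefore hope to use entire clusters of $\omega$ as hyperedges, and so preserve the *influence* of every seed set $S$: the expected number of vertices connected to $S$. This is impossible.

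**Theorem 1.4** (Informal version of Theorem 4.3). *There are undirected probabilistic graphs with $\mu=O(n)$ for which any graph or data structure approximating the influence of all seed sets within a factor $n^{1/1000}$ has size at least $n^{1+1/40}$.*

We do not determine the right exponent in Theorem 1.4, and we do not optimize logarithmic factors or running times.

### 1.1 Related Work

**Sparsification.** Sharp or nearly sharp bounds are known for graphs [SS11, BSS12], hypergraphs [CKN20, LZ26] and $\ell_1$ norms [RR26]. In each case the preserved quantity is linear in the weights. The closest work to ours is [KMSST22], from which we take the plan of protecting critical edges while gradually thinning the rest, and the use of hypergraph strengths. Quantum algorithms for its triangle case appear in [JP26].

**Uncertain graphs and contagion.** Parchas et al. [PPPB18] proposed sparsifying probabilistic graphs by redistributing probabilities. Their methods target expected degrees and edge cuts, and they test nonlinear queries experimentally. Sparsification has also been studied for influence networks [MBCGU11] and, empirically, for epidemics [MSM22]. We know of no earlier guarantee of the form in Theorem 1.2 or 1.3.

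**Lower bounds.** Sketching neighborhood sizes or coverage functions takes $\Omega(n^2)$ bits [CGKPTT26], so the same holds for *directed* influence. Those instances do not transfer to undirected cascades, which would flood them. Our lower bound adapts the matching contractors that Assadi, Bernstein, Langley, Lau and Wang [ABLLW25] built for load balancing. The new step is to run a subcritical percolation on such a graph.

**Techniques.** Our entropy estimate is a biased form of the entropic proof of Chang's inequality [IMR14]. Related inequalities drive domain sparsification for sampling [ADVY22]. Matrix concentration along a rounding process appears in [HO14].

## 2 Technical Overview

Fix a set of vertices $T$, and let $\phi$ be the expected weight of the hyperedge $T$. This is a multi-affine function of the edge probabilities. Suppose we delete an edge $e$ or double its probability, according to a fair coin. Then $\phi$ is multiplied by $1\pm\rho_e$ for some number $\rho_e$, so the step is unbiased. The task is to control the accumulated variance.

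**Sampling without regard to the statistic?** An edge of tiny probability may be responsible for all of a rare event, so that $\rho_e=1$. If such events make up a cut, deleting their edges destroys it. Some edges must be protected.

**Protecting edges by total importance?** For an instance of a motif with $k$ edges, $\rho_e\ge0$ and $\sum_e\rho_e=k$. This is why few edges are critical in [KMSST22]. For general statistics the sum is much larger. For the event $|\omega|\ge\mu$ it can be of order $\sqrt\mu$.

### 2.1 Entropy-based sparsification

Call an edge *strong* for an event if conditioning on the event more than triples the probability of the edge, and *weak* otherwise. For an event of probability $e^{-h}$, an entropy inequality gives
$$\sum_{e\text{ strong}}\rho_e=O(h),\qquad \sum_{e\text{ weak}}\rho_e^2/p_e=O(h).$$

We split the evolution of $\phi$ into a product of weak steps and a product of strong steps. By the second bound, the weak product stays within $1\pm\epsilon$ for *every hyperedge individually*. By the first bound, the strong product behaves like the weight of a motif with $O(h)$ edges. It may vanish for most hyperedges, but its sums obey the same Chernoff bounds as independent importance sampling.

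The only relevant events have probability at least $1/\mathrm{poly}(n)$, so $h=O(\log n)$. In this sense every statistic has logarithmic effective degree.

The values $\rho_e$ change during the process. We therefore change just one uniformly random noncritical edge per step. Each step's variance is then an average over edges at a single point, where the entropy inequality applies.

### 2.2 Overview of Lower Bound

The argument for weak steps takes a union bound over hyperedges, which fails when there are exponentially many. To turn this failure into a lower bound, we use a bipartite graph whose edges split into large matchings. For each matching, all *other* edges at its left endpoints lead into one small set.

Seed some of these endpoints. The other edges then contribute little, because they repeatedly hit the same few vertices. Each matching edge reaches a new vertex. Influence queries thus reveal which matching edges are present. The edge probability must be large enough for the matching to dominate, but small enough that the cascade dies out. We choose the graph so that both conditions hold.

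## 3 Preliminaries

Graphs are simple, $n=|V|\geq 2$, and $\epsilon\in(0,1/2]$. For $x\in[0,1]^E$, the notation $\omega\sim x$ means that each edge $e$ lies in $\omega$, or is *open*, independently with probability $x_e$. For $f:2^E\to\mathbb R$ and $I\subseteq E$, put
$$f[x]=\mathbb E_{\omega\sim x}f(\omega),\qquad x^I=\prod_{e\in I}x_e.$$

**Definition 3.1** (Motif statistic). A motif statistic $\Phi$ of rank $r$ consists of a function $\phi_T:2^E\to[0,1]$ for each $T\subseteq V$ with $2\le|T|\le r$. The set $T$ *crosses* $S$ if it meets both $S$ and $V\setminus S$. We define
$$\mathrm{Val}_{\Phi,x}(S)=\sum_{T\text{ crosses }S}\phi_T[x].$$

For undirected graphs, $\mathcal L_x$ is the Laplacian given by
$$z^\top\mathcal L_xz=\sum_{\{u,v\}}c_x(u,v)(z_u-z_v)^2.$$
The influence $\mathrm{Inf}_x(S)$ is the expected number of vertices reachable from $S$ in $\omega\sim x$, including $S$ itself.

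The next notion includes both motif instances and arbitrary events that are not too rare.

**Definition 3.2** (Pattern). A function $\phi:2^E\to[0,1]$ is a *$(k,\lambda)$-pattern* for $p$ if there is a set $I$ of at most $k$ edges, its *anchor*, such that:

- $\phi(\omega)=0$ unless $I\subseteq\omega$;
- $\phi[p]\ge e^{-\lambda}p^I>0$.

We use Ville's inequality: a nonnegative martingale started at $a$ ever reaches $b$ with probability at most $a/b$. We also use the following bound.

**Lemma 3.3** (Matrix Freedman inequality [Tro11]). *Consider a martingale of symmetric $d\times d$ matrices. Suppose its increments have norm at most $R$, and the sum of their conditional expected squares has norm at most $v$. Then the probability that it ever moves a distance $\epsilon$ from its start is at most*
$$2d\exp\Big(-\frac{\epsilon^2/2}{v+R\epsilon/3}\Big).$$

### 3.1 Strong Connectivity

Consider a hypergraph with hyperedges $T_i$ of size at most $r$ and weights $w_i>0$. A *strong component* is a maximal set $C$ of at least two vertices inducing a subhypergraph with minimum cut at least $\kappa$, for some $\kappa>0$. Write $\kappa(C)$ for that subhypergraph's minimum cut. The *strength* $\kappa_i$ is the largest $\kappa(C)$ over strong components containing $T_i$.

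**Lemma 3.4** ([BK15, KK15, CX18]).

1. *The strong components form a laminar family of at most $n$ sets, and $C'\subsetneq C$ implies $\kappa(C')>\kappa(C)$.*
2. *$\sum_iw_i/\kappa_i\le n$.*
3. *For every nontrivial cut of a strong component $C$, the sum of $w_i/\kappa_i$ over crossing hyperedges $T_i\subseteq C$ is at least $1$.*

**Lemma 3.5** (Cut counting [KK15]). *If the minimum cut is $c>0$, then for each integer $j\ge1$ there are $O(2^{jr}n^{2j})$ cuts of size at most $jc$.*

## 4 Main Results

**Theorem 4.1.** *Let $(V,E,p)$ be a probabilistic graph, let $\Phi_1,\dots,\Phi_L$ be motif statistics of rank $r$, and let $\eta\in(0,1)$. There is a vector $p'$ supported on*
$$O\Big(\epsilon^{-2}\big(\mu+Ln(r+\log(Ln))\big)\log^2\frac{Ln^r}{\epsilon\eta}\Big)$$
*edges of $G$ such that, for all $j\in[L]$ and $S\subseteq V$,*
$$|\mathrm{Val}_{\Phi_j,p'}(S)-\mathrm{Val}_{\Phi_j,p}(S)|\le\epsilon\,\mathrm{Val}_{\Phi_j,p}(S)+\eta.$$
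*Given oracles for the statistics, such a vector can be found with probability at least $3/4$ in time $\mathrm{poly}(n^r,L,1/\epsilon,1/\eta)$.*

**Theorem 4.2.** *For every undirected probabilistic graph there is a vector $p'$ supported on $O(n\log^3n/\epsilon^2)$ of its edges with*
$$(1-\epsilon)\mathcal L_p\preceq\mathcal L_{p'}\preceq(1+\epsilon)\mathcal L_p.$$
*It can be found in polynomial time with probability at least $3/4$.*

**Theorem 4.3.** *For every sufficiently large $n$ there is a family of undirected probabilistic graphs on $n$ vertices, all with $\mu=O(n)$, with the following property. Suppose we wish to estimate $\mathrm{Inf}(S)$ for all $S$ simultaneously, either within a factor $n^{1/1000}$ or within an additive error $n/10$.*

1. *Any sketch that does so with probability at least $2/3$ needs $n^{1+1/40}$ bits for some member of the family.*
2. *For some member, any probabilistic graph on the same vertices whose influences are such estimates has at least $n^{1+1/40}$ edges. This holds even if it is directed or is not a subgraph.*

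Section 5 analyzes the sparsification procedure. Sections 6 and 7 deduce Theorems 4.1 and 4.2. Section 8 contains the lower bounds.

## 5 Overview and analysis of DeleteOrDouble

Throughout this section, $\phi_1,\dots,\phi_N$ are $(k,\lambda)$-patterns for $p$, with anchors $I_i$. We are given *importances* $\tau_i>0$ and a parameter $K\ge1$. For a sufficiently large absolute constant $C_0$, set
$$D=\sum_i\tau_i,\qquad \Lambda=k+\lambda+\ln\frac{2N}{\epsilon},\qquad m^*=\frac{C_0\Lambda^2(\mu+KD)}{\epsilon^2}.$$

The following theorem says that sparsifying the edges can imitate independent importance sampling of the patterns.

**Theorem 5.1.** *There are a random vector $p'$ with $\operatorname{supp}p'\subseteq\operatorname{supp}p$, random numbers $Z_i\ge0$, and an event $\mathcal G$ of probability at least $0.9$, such that:*

*(a) $\mathbb E\,f[p']=f[p]$ for every $f:2^E\to\mathbb R$.*

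*(b) On $\mathcal G$, we have $|\operatorname{supp}p'|\le m^*$ and, for all $i$,*
$$\Big|\frac{\phi_i[p']}{\phi_i[p]}-Z_i\Big|\le\epsilon(Z_i+1).$$

*(c) For any fixed $\alpha>0$ and positive semidefinite $d\times d$ matrices $B_i$ with $\sum_iB_i=\mathrm{Id}$ and $\|B_i\|\le\tau_i/\alpha$,*
$$\mathbb P\Big[\mathcal G\text{ and }\Big\|\sum_iZ_iB_i-\mathrm{Id}\Big\|>\epsilon\Big]\le2d\,e^{-\alpha K}.$$

The procedure maintains a vector $x$ with support size $m$. Write $y_+=\max(y,0)$.

**Definition 5.2** (Critical edge). The *score* of $e\in\operatorname{supp}x$ is
$$s_e=\sum_i\frac{\tau_i}{\phi_i[p]}\Big(\mathbb E_{\omega\sim x}\big[\phi_i(\omega)(\mathbf 1[e\in\omega]-2x_e)\big]\Big)_+.$$
The edge is *critical* if $x_e>400\mu/m$ or $s_e>10^5\Lambda D/m$. It is *safe* if $x_e\le400\mu/m$ and $s_e\le10^4\Lambda D/m$.

The gap between the two thresholds allows scores to be estimated.

**Algorithm 1: DeleteOrDouble**

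1. Set $x\gets p$.
2. While $m=|\operatorname{supp}x|>m^*$:
   - Choose $F\subseteq\operatorname{supp}x$ containing all safe edges and no critical edge.
   - If $|F|<m/2$, exit the loop.
   - Pick $e\in F$ and $\xi\in\{-1,1\}$ uniformly and independently.
   - Set $x_e\gets(1+\xi)x_e$.
3. Return $p'=x$.

Since $m^*\ge1600\mu$, every edge of $F$ has $x_e\le1/4$. Each step deletes an edge with probability $1/2$, so the procedure ends almost surely. Every $f[x]$ is affine in each coordinate and is therefore a bounded martingale. This proves (a).

### 5.1 Analysis of the critical edges

Fix a pattern $\phi$ with anchor $I$, and a vector $x$ with $\phi[x]>0$. Define
$$\nu_e=\frac{\mathbb E_{\omega\sim x}[\phi(\omega)\mathbf 1[e\in\omega]]}{\phi[x]},\qquad h=\ln\frac{x^I}{\phi[x]}.$$
For $0<x_e\le1/4$, let $\rho_e=(\nu_e-x_e)/(1-x_e)$. Call such an edge *strong* if $\nu_e>3x_e$, and *weak* otherwise.

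**Lemma 5.3.**

1. *Replacing $x_e$ by $(1+\xi)x_e$ multiplies $\phi[x]$ by $1+\xi\rho_e$.*
2. *Strong edges satisfy $0\le\rho_e\le3(\nu_e-2x_e)$. Weak edges satisfy $|\rho_e|\le3x_e$.*
3. *$\sum_e(\nu_e-2x_e)_+\le k+2h$, and $\sum_{e\text{ weak}}\rho_e^2/x_e\le11h$.*

*Proof.* Conditioned on $e$ being open or closed, the mean of $\phi$ is $\nu_e\phi[x]/x_e$ or $(1-\nu_e)\phi[x]/(1-x_e)$, respectively. The difference of these means, times $x_e$, is $\rho_e\phi[x]$. This gives (1).

For a strong edge, $0\le\rho_e\le\nu_e\le3(\nu_e-2x_e)$. For a weak edge, $|\nu_e-x_e|\le2x_e$ and $1-x_e\ge3/4$. This gives (2).

For (3), tilt the law of $\omega\sim x$ by $\phi$. The tilted law has marginals $\nu_e$. Its density with respect to the product law conditioned on $I\subseteq\omega$ is at most $e^h$, so its relative entropy is at most $h$. Relative entropy with respect to a product measure is superadditive. Hence
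$$\sum_{e\notin I}\mathrm{kl}(\nu_e\|x_e)\le h,$$
where $\mathrm{kl}$ is binary relative entropy. The second derivative of $\mathrm{kl}(t\|b)$ in $t$ is at least $1/t$, so
$$\mathrm{kl}(a\|b)\ge\frac{(a-b)^2}{2\max(a,b)}.$$

If $e\notin I$ and $\nu_e>2x_e$, then $\nu_e-2x_e\le(\nu_e-x_e)^2/\nu_e\le2\,\mathrm{kl}(\nu_e\|x_e)$. The anchor contributes at most $k$ more. This proves the first bound.

A weak edge is not in $I$, because anchor edges have $\nu_e=1$. It therefore satisfies $\rho_e^2\le\frac{16}9\cdot6x_e\,\mathrm{kl}(\nu_e\|x_e)$, which proves the second bound. ∎

We add a subscript $i$ to these quantities for the pattern $\phi_i$. Let
$$R_i=\phi_i[x]/\phi_i[p],\qquad \zeta=\epsilon/(100N).$$
Note that $\Lambda\ge1$ and $\ln(1/\zeta)\le5\Lambda$. Consider the conditions

- **(R1)** $\sum_ex_e\le100\mu$;
- **(R2)** $\sum_i\tau_iR_i\le100D$;
- **(R3)** $x^{I_i}\le p^{I_i}/\zeta$ for all $i$.

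The left sides are nonnegative martingales. By Ville's inequality, the probability that any condition ever fails is at most $0.03$.

**Lemma 5.4.** *Under (R1)–(R3), at least $m/2$ edges are safe. Moreover, $h_i\le11\Lambda$ whenever $R_i\ge\zeta$.*

*Proof.* By (R3) and Definition 3.2,
$$h_i\le\lambda+\ln(1/\zeta)+\ln(1/R_i)$$
whenever $R_i>0$. This gives the second claim. Since $2R\ln(1/R)\le1$, it also gives $R_i(k+2h_i)\le12\Lambda R_i+1$.

Now $s_e=\sum_{i:R_i>0}\tau_iR_i(\nu_{i,e}-2x_e)_+$. Lemma 5.3 and (R2) imply $\sum_es_e\le1201\Lambda D$. So at most $m/4$ edges violate the score condition for safety. By (R1), at most $m/4$ violate the other condition. ∎

### 5.2 Correctness of DeleteOrDouble

Let $m_t$ be the support size at time $t$. In expectation, the procedure spends at most two time units at each support size. Hence
$$\mathbb E\sum_{t:\,m_t>m^*}m_t^{-2}\le2\sum_{m>m^*}m^{-2}\le4/m^*.$$
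Except with probability $0.01$, the following therefore holds at every time $t$:

- **(R4)** $\sum_{u\le t:\,m_u>m^*}m_u^{-2}\le400/m^*$.

Call pattern $i$ *active* until $R_i$ first falls below $\zeta$. Each step that starts while $i$ is active multiplies $R_i$ by $1+\xi\rho_{i,e}$. Let $U_i$ be the product of these factors over steps where $e$ was weak for $i$. Let $Z_i$ be the product over steps where it was strong.

Both products are martingales, because $\xi$ is independent of the past and of $e$. We have $R_i=U_iZ_i$ up to and including the time when $i$ becomes inactive. Afterwards $U_i$ and $Z_i$ do not change. Our last condition is

- **(R5)** $|U_i-1|\le\epsilon$ for all $i$.

Let $\theta$ be the first time at which one of (R1)–(R5) fails.

**Lemma 5.5.** *$\mathbb P[\theta<\infty]\le0.05$.*

*Proof.* Stop $U_i$ at $\theta$. At an earlier time, $U_i\le3/2$ and every edge in $F$ has $x_e\le400\mu/m_t$. By Lemma 5.3, each increment is $O(\mu/m^*)$. While $i$ is active, Lemmas 5.3 and 5.4 bound the conditional variance by
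$$\frac2{m_t}\cdot\frac94\sum_{e\in F\text{ weak}}\rho_{i,e}^2\le\frac9{2m_t}\cdot\frac{400\mu}{m_t}\cdot11h_i=O\Big(\frac{\mu\Lambda}{m_t^2}\Big).$$
By (R4), these variances sum to $O(\mu\Lambda/m^*)$.

Lemma 3.3 with $d=1$ shows that the stopped process leaves $[1-\epsilon,1+\epsilon]$ with probability at most
$$2\exp\big(-\Omega(\epsilon^2m^*/(\mu\Lambda))\big)\le2\exp(-\Omega(C_0\Lambda))\le\frac1{100N}.$$
Sum over $i$ and add the failure probabilities of (R1)–(R4). ∎

*Proof of Theorem 5.1.* By Ville's inequality, the probability that $R_i$ falls below $\zeta$ and later exceeds $\epsilon$ is at most $\zeta/\epsilon=1/(100N)$. Let $\mathcal G$ be the event that this happens for no $i$ and that $\theta=\infty$. Then $\mathbb P[\mathcal G]\ge0.94$.

*Part (b).* On $\mathcal G$, Lemma 5.4 rules out an early exit, so the final support has size at most $m^*$. If $i$ stays active, then $|R_i-Z_i|=|U_i-1|Z_i\le\epsilon Z_i$. Otherwise $U_iZ_i<\zeta$, so both $Z_i\le2\zeta$ and $R_i$ lie in $[0,\epsilon]$.

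*Part (c).* Let $X=\sum_iZ_iB_i$. Stop this martingale at $\theta$ or when $\|X-\mathrm{Id}\|>\epsilon$, whichever comes first. Its increment is $\xi Y_e$, where
$$Y_e=\sum_{i\text{ active}:\ e\text{ strong for }i}Z_i\rho_{i,e}B_i\succeq0.$$

Before stopping, active patterns satisfy $Z_i\le2R_i$. Since $e$ is not critical, Lemma 5.3(2) gives
$$\|Y_e\|\le\frac{6s_e}{\alpha}=O\Big(\frac{\Lambda D}{\alpha m_t}\Big).$$
Lemmas 5.3 and 5.4 also give
$$\sum_{e\in F}Y_e\preceq\sum_{i\text{ active}}3(k+2h_i)Z_iB_i\preceq O(\Lambda)X\preceq O(\Lambda)\,\mathrm{Id}.$$

Because $Y_e^2\preceq\|Y_e\|Y_e$, the conditional expected square of the increment is at most
$$\frac2{m_t}\Big(\max_{e\in F}\|Y_e\|\Big)\sum_{e\in F}Y_e\preceq O\Big(\frac{\Lambda^2D}{\alpha m_t^2}\Big)\mathrm{Id}.$$
By (R4), Lemma 3.3 applies with both $R$ and $v$ equal to $O(\Lambda^2D/(\alpha m^*))$. The resulting probability is at most $2d\exp(-\Omega(C_0\alpha K))\le2de^{-\alpha K}$. ∎

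### 5.3 Runtime of DeleteOrDouble

The score can be written as
$$s_e=\sum_i\tau_i\frac{x^{I_i}}{\phi_i[p]}\Big(\mathbb E_{\omega\sim x}\big[\phi_i(\omega)(\mathbf 1[e\in\omega]-2x_e)\ \big|\ I_i\subseteq\omega\big]\Big)_+,$$
where terms with $x^{I_i}=0$ are omitted. Under (R3), $x^{I_i}/\phi_i[p]\le e^\lambda/\zeta$.

By sampling, estimate each $\phi_i[p]/p^{I_i}$ within a factor $1.1$, and each conditional expectation within $\zeta e^{-\lambda}/|E|$. This determines $s_e$ up to a factor $1.1$ and an additive error $2D/m$. Put $e$ in $F$ when $x_e\le400\mu/m$ and its estimated score is at most $3\cdot10^4\Lambda D/m$. This is a valid choice of $F$.

The expected number of steps is at most $2|E|$. The procedure can thus be implemented with $\mathrm{poly}(|E|,N,e^\lambda,1/\epsilon)$ time and evaluations of the patterns, at the cost of $0.01$ in success probability.

## 6 From patterns to cuts

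Give each pattern $\phi_i$ a vertex set $T_i$ with $2\le|T_i|\le r$, and a coefficient $a_i>0$. Let $H_x$ be the hypergraph in which $T_i$ has weight $a_i\phi_i[x]$. Parallel hyperedges are allowed.

**Lemma 6.1.** *Given $L$ such hypergraphs with $N$ patterns in total, the importances and $K$ can be chosen so that, with probability at least $0.89$:*

- *$p'$ has $O(\epsilon^{-2}\Lambda^2(\mu+Ln(r+\log(Ln))))$ edges;*
- *every cut of each $H_{p'}$ is within $1\pm4\epsilon$ of the same cut of $H_p$.*

*If $L=1$ and $r=2$, the second conclusion can be strengthened to a $1\pm4\epsilon$ spectral approximation.*

*Proof.* Let $w_i=a_i\phi_i[p]$, and let $\kappa_i$ be the strength of $T_i$ in its own hypergraph $H_p$. Take $\tau_i=w_i/\kappa_i$, so that $D\le Ln$. Take $K=C_1(r+\ln(Ln))$ for a large constant $C_1$.

Fix a strong component $C$ and a nontrivial cut of it. Let $J$ index the crossing hyperedges inside $C$, and put $\alpha=\sum_{i\in J}w_i/\kappa_i$. By Lemma 3.4, $\alpha\ge1$. Apply Theorem 5.1(c) to the scalars $B_i=w_i/(\kappa_i\alpha)$ for $i\in J$, with $B_i=0$ otherwise. The probability that $\mathcal G$ holds and
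$$\Big|\sum_{i\in J}\frac{w_i}{\kappa_i}(Z_i-1)\Big|\le\epsilon\sum_{i\in J}\frac{w_i}{\kappa_i}\tag{1}$$
fails is at most $2e^{-\alpha K}$.

By Lemma 3.5, $C$ has $O(2^{(j+1)r}n^{2(j+1)})$ cuts with $j\le\alpha<j+1$. Sum over $j\ge1$ and over the at most $Ln$ components. The total failure probability is at most $0.01$.

Let $\gamma_C$ be $\kappa(C)$ minus the connectivity of the parent of $C$ in the laminar family, or just $\kappa(C)$ if there is no parent. Then $\gamma_C>0$ and $\sum_{C\supseteq T_i}\gamma_C=\kappa_i$. For a cut $S$ of $V$, multiply (1) by $\gamma_C$ and sum over the components that $S$ splits. This gives
$$\Big|\sum_{T_i\text{ crosses }S}w_i(Z_i-1)\Big|\le\epsilon\sum_{T_i\text{ crosses }S}w_i.$$
By Theorem 5.1(b), replacing $Z_i$ by $\phi_i[p']/\phi_i[p]$ adds a relative error of at most $\epsilon(2+\epsilon)$. This proves the claim for cuts.

For the spectral claim, let $A_i$ be the Laplacian of the edge $T_i$ with weight $w_i$, and let $A=\sum_iA_i$. On the range of $A$, put $B_i=A^{-1/2}A_iA^{-1/2}$. Take $\tau_i=\operatorname{tr}B_i$, so that $D\le n$. With $\alpha=1$ and $K=\ln(200n)$, part (c) gives $\|\sum_iZ_iB_i-\mathrm{Id}\|\le\epsilon$ on $\mathcal G$, except with probability $0.01$. Part (b) finishes the proof as before, since every $B_i$ is positive semidefinite. ∎

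The proof works with any upper bounds on these importances that sum to $O(Ln)$. Strengths and leverage scores change by constant factors when the weights do. Suitable importances can therefore be computed from factor-two estimates of the $w_i$.

*Proof of Theorem 4.1.* Put $\lambda=\ln(100Ln^r/\eta)$. Keep the functions $\phi_T$ with $\phi_T[p]\ge e^{-\lambda}$. These are $(0,\lambda)$-patterns, and there are at most $Ln^r$ of them. Apply Lemma 6.1 to them with accuracy $\epsilon/4$.

The discarded functions have total value at most $\eta/100$ at $p$. By Theorem 5.1(a) and Markov's inequality, their total value at $p'$ is at most $\eta/2$ with probability at least $0.98$. This proves the approximation.

The threshold for keeping a function matters only up to a factor of two, so it can be tested by sampling. Section 5.3 then gives the running time. ∎

**Remark 6.2** (Weighted motifs). For a graph with weights $w$, let $W=\sum_ew_e$ and $p=w/W$, so that $\mu=1$. The indicator that a given motif instance with $k$ edges is open is a $(k,0)$-pattern. Apply Lemma 6.1 and return the weights $Wp'$. We may assume $\epsilon\ge1/n$. This gives a purely multiplicative sparsifier with $O(n\log^3n/\epsilon^2)$ edges for all connected motifs of a given constant size, as in [KMSST22].

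## 7 Sparsification for percolation

We may assume $\epsilon\ge1/n$, since otherwise the input already meets the size bound. We first reduce $\mu$, using the weak-edge decomposition of [BK15]. A related contraction is used for two-terminal reliability in [FFG26].

**Lemma 7.1.** *One can compute a vector $q$ with $\operatorname{supp}q\subseteq\operatorname{supp}p$ and $\sum_eq_e=O(n\log n)$ such that, for all $u,v$,*
$$(1-n^{-2})\,c_q(u,v)\le c_p(u,v)\le c_q(u,v).$$

*Proof.* Treat $p$ as a vector of edge weights, and let $\kappa=C_2\ln n$ for a large constant $C_2$. Start with the single part $V$. Repeatedly split any part along a cut of its induced graph of weight less than $\kappa$. There are fewer than $n$ splits, so the total weight between the final parts is at most $\kappa n$.

A cut of weight $y$ has no open edge with probability at most $e^{-y}$. By Lemma 3.5, each final part is internally disconnected in $\omega\sim p$ with probability at most
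$$\sum_{j\ge1}O\big((2n)^{2(j+1)}\big)e^{-j\kappa}\le n^{-3}.$$

Let $q$ agree with $p$ between parts. Inside each part, let $q$ be $1$ on a spanning tree of the support and $0$ elsewhere. The event that all parts are internally connected has probability at least $1-n^{-2}$ under $p$, and it is independent of the edges between parts. Both inequalities follow. ∎

Connection probabilities may still be exponentially small. Anchors let us handle this without an additive error.

*Proof of Theorem 4.2.* It suffices to approximate $\mathcal L_q$ within $1\pm O(\epsilon)$ and then rescale $\epsilon$. Pairs in different components of $\operatorname{supp}q$ can be ignored.

For any other pair, let $b_{uv}$ be the largest value of $\min_{e\in P}q_e$ over $u$–$v$ paths $P$. Every edge $yy'$ of an optimal path has $c_q(y,y')\ge b_{uv}$. By Cauchy–Schwarz,
$$b_{uv}(z_u-z_v)^2\le n\,z^\top\mathcal L_qz\qquad\text{for all }z\in\mathbb R^V.\tag{2}$$

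Every $u$–$v$ path in the support contains an edge of $E_{uv}=\{e:0<q_e\le b_{uv}\}$. Order this set arbitrarily. For $e\in E_{uv}$, let $\phi_{uv,e}$ indicate that $u$ and $v$ are connected and that $e$ is the first open edge of $E_{uv}$. Then
$$c_x(u,v)=\sum_{e\in E_{uv}}\phi_{uv,e}[x]\qquad\text{whenever }\operatorname{supp}x\subseteq\operatorname{supp}q.$$
There are at most $n^4$ of these functions.

Put $\lambda=\ln(100n^5/\epsilon)$, and keep the functions with $\phi_{uv,e}[q]\ge e^{-\lambda}q_e$. Each is a $(1,\lambda)$-pattern for $q$, with anchor $\{e\}$. Apply the spectral part of Lemma 6.1 to them. Here $\Lambda=O(\log n)$ and $\sum_e q_e=O(n\log n)$, so the output $p'$ has $O(n\log^3n/\epsilon^2)$ edges.

It remains to bound the discarded functions. The sum
$$\sum_{\text{discarded}}\phi_{uv,e}[x]/b_{uv}$$
is at most $n^4e^{-\lambda}$ at $x=q$. By Theorem 5.1(a) and Markov's inequality, it is at most $100n^4e^{-\lambda}=\epsilon/n$ at $x=p'$ with probability at least $0.99$. By (2), the discarded functions contribute at most $\epsilon\mathcal L_q$ to either Laplacian.

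Finally, $e^\lambda=\mathrm{poly}(n)$, and each function can be evaluated by a graph search. As before, the keeping threshold can be tested approximately, so the running time is polynomial. ∎

## 8 Lower Bound for Influence Sparsification

### 8.1 Overview

**Construction.** Let $\ell$ be the largest integer with $4\cdot32^\ell\le n$, and let $\Delta=\lfloor1.1^\ell\rfloor$. We need subsets $J_1,\dots,J_\Delta$ of $[\ell]\times[5]$, each of size $\ell$, such that
$$\sum_{j'\ne j}2^{|J_j\cap J_{j'}|}\le4\Delta(6/5)^\ell\qquad\text{for every }j.\tag{3}$$
To find them, choose $2\Delta$ sets independently, each with one uniformly random element from every row $\{i\}\times[5]$. For two such sets, $\mathbb E\,2^{|J\cap J'|}=(6/5)^\ell$. Fix an outcome in which the sum over ordered pairs is at most its mean. At least $\Delta$ of the sets then satisfy (3), and we keep $\Delta$ of those.

Let $B=\{0,1\}^{[\ell]\times[5]}$. For $b\in B$ and $j\in[\Delta]$, let $a_j(b)$ be the pair consisting of $j$ and the restriction of $b$ to the complement of $J_j$. Let $A$ be the set of all these pairs, and let $E_0$ consist of all edges $\{b,a_j(b)\}$. Then:

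- $|B|=32^\ell$, and each vertex of $B$ has degree $\Delta$;
- $|A|=\Delta16^\ell$, and each vertex of $A$ has degree $2^\ell$.

For $z\in\{0,1\}^{J_j}$, let $B_{j,z}$ be the set of strings equal to $z$ on $J_j$. The edges $\{b,a_j(b)\}$ with $b\in B_{j,z}$ form a matching $M_{j,z}$ of size $16^\ell$. These matchings partition $E_0$.

For each $X\subseteq E_0$, define an undirected probabilistic graph $G_X$ with the following edges:

- each edge of $X$, with probability $\beta=(2/3)^\ell$;
- an edge from a new vertex $v$ to each vertex of $A$, with probability $\gamma=\ell(3/32)^\ell$;
- an edge of probability $1$ from $v$ to each of the remaining vertices, of which there are at least $n/2$.

The expected number of open edges is at most $32^\ell\Delta\beta+|A|\gamma+n=O(n)$.

**Proof Sketch.** We query subsets $S$ of $B_{j,z}$. If many of their matching edges lie in $X$, the cascade reaches $v$ and hence half of the graph. If none do, it must start through a small set of vertices and dies out. These queries distinguish exponentially many choices of $X$.

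### 8.2 Proof of Theorem 4.3

All estimates below assume that $n$ is sufficiently large.

**Claim 8.1.** *Suppose $S\subseteq B_{j,z}$ has size at least $16^\ell/8$, and $\{b,a_j(b)\}\in X$ for every $b\in S$. Then in $G_X$ the set $S$ reaches $v$ with probability $1-o(1)$, and $\mathrm{Inf}(S)\ge n/3$.*

*Proof.* The paths $b,a_j(b),v$ for $b\in S$ are edge-disjoint. Each is open with probability $\beta\gamma=\ell/16^\ell$. So at least one is open with probability at least $1-e^{-\ell/8}$. In that case at least $n/2$ vertices are reached. ∎

**Claim 8.2.** *Suppose $S\subseteq B_{j,z}$, and $\{b,a_j(b)\}\notin X$ for every $b\in S$. Then in $G_X$ the set $S$ reaches $v$ with probability $o(1)$, and $\mathrm{Inf}(S)\le n^{1-1/400}$.*

*Proof.* Every neighbor of $S$ lies in $Y=\bigcup_{j'\ne j}a_{j'}(B_{j,z})$. A member of $a_{j'}(B_{j,z})$ is determined by its coordinates outside $J_j\cup J_{j'}$. There are $3\ell+|J_j\cap J_{j'}|$ such coordinates. By (3),
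$$|Y|\le8^\ell\cdot4\Delta(6/5)^\ell\le4\cdot10.56^\ell.$$

Consider the cascade using only edges of $X$. The expected number of open paths of length $2i$ from a fixed vertex of $A$ is at most
$$(2^\ell\Delta\beta^2)^i\le(44/45)^{\ell i}\le2^{-i}.$$
Hence the cascade reaches at most $2|Y|$ vertices of $A$ in expectation. By counting paths of odd length in the same way, it reaches at most $2|Y|\cdot2^\ell\beta=O(16^\ell)$ vertices of $B\setminus S$.

The edges at $v$ are independent of this cascade. So $v$ is reached with probability at most
$$2|Y|\gamma\le8\ell\cdot0.99^\ell.$$
Consequently,
$$\mathrm{Inf}(S)\le O(16^\ell)+8\ell\cdot0.99^\ell\,n.$$
Since $n=\Theta(32^\ell)$ and $\log_{32}(1/0.99)>0.0028$, the claim follows. ∎

*Proof of Theorem 4.3.* We have $|E_0|=\Theta(35.2^\ell)=\Omega(n^{1.027})$. By the Gilbert–Varshamov bound, there is a family $\mathcal X$ of $2^{\Omega(|E_0|)}$ subsets of $E_0$ whose pairwise symmetric differences have size at least $|E_0|/4$.

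Take distinct $X,X'\in\mathcal X$. They differ on at least a quarter of some matching $M_{j,z}$. After possibly exchanging them, $(X\setminus X')\cap M_{j,z}$ has at least $16^\ell/8$ edges. Let $S$ be the set of endpoints of these edges in $B$.

By the two claims, $\mathrm{Inf}(S)\ge n/3$ in $G_X$, whereas $\mathrm{Inf}(S)\le n^{1-1/400}$ in $G_{X'}$. Under either error guarantee, valid estimates of these two numbers differ by more than $1$. So a correct sketch determines $X$ within $\mathcal X$, and it needs $\Omega(|E_0|)$ bits. For a randomized sketch, first fix the randomness so that it is correct on two thirds of $\mathcal X$. This proves part 1.

For part 2, suppose every $G_X$ has an approximating graph with at most $s$ edges. Round its probabilities to multiples of $n^{-4}$. This changes the law of the open subgraph by at most $n^{-2}$ in total variation, and hence each influence by at most $1/n$. The rounded graph still determines $X$, and it can be written in $O(s\log n)$ bits. Thus $s=\Omega(|E_0|/\log n)\ge n^{1+1/40}$. ∎

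### 8.3 The parameters of Theorem 4.1

**Rank.** Let $\Phi(\omega)$ have a single hyperedge of weight $1$, the cluster of $v$. For $v\notin S$, the value of the cut $S$ is the probability that $S$ reaches $v$. By Claims 8.1 and 8.2, the same counting argument shows that $n^{1+1/40}$ edges are needed for $\epsilon=\eta=1/10$, although $\mu=O(n)$. So the dependence on $r$ cannot be polylogarithmic.

**Size.** Preserving the edge cuts of a tree whose edges have probability $1$ requires $n-1$ edges. Next, let $\Phi(\omega)$ be one fixed pair with weight $|\omega|/|E|$. For $\eta\le n^{-2}$, any sparsifier has $\sum_ep'_e\ge\mu/2-1$, and hence at least that many edges. So $\Omega(n+\mu)$ edges are necessary.

**Additive error.** The parameter $\eta$ cannot be set to zero.

**Proposition 8.3.** *There are a probabilistic graph with $\mu\le n$ and a statistic of rank two for which preserving all cuts within $1\pm\frac12$ requires $\Omega(n^2)$ edges.*

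*Proof.* Take the complete graph on $n\ge9$ vertices, with $m=\binom n2$ edges. Let $k=\lfloor n/3\rfloor$, so that $m\ge4k^2$, and set every $p_e=k/m$.

Write $g_j(x)=\mathbb P_{\omega\sim x}[|\omega|=j]$. Give three disjoint pairs the weights $\mathbf 1[|\omega|=j]$ for $j=0,k,2k$. Then each of $g_0,g_k,g_{2k}$ is the value of a cut.

Suppose $x$ preserves these values and has support size $s$. All its entries are less than $1$, and $s\ge2k$. The ratio $g_j(x)/g_0(x)$ is the $j$th elementary symmetric polynomial in the numbers $x_e/(1-x_e)$. By Newton's inequalities,
$$\frac{g_k(x)^2}{g_0(x)g_{2k}(x)}\ge\frac{\binom sk^2}{\binom s{2k}}=\binom{2k}k\prod_{i=0}^{k-1}\Big(1+\frac k{s-k-i}\Big).$$

At $x=p$, equality holds with $s=m$, and the product is at most $e^{1/2}$. The approximation guarantee increases the left side by a factor of at most $9$. Thus $(1+k/s)^k\le9e^{1/2}<e^3$, which gives $s\ge k^2/6$. ∎
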